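\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Jord}{Jord}
\DeclareMathOperator{\im}{Im}
\newcommand{\seg}[2]{\langle #1,\dots,#2\rangle}
\newcommand{\into}{\hookrightarrow}
\newcommand{\h}{\tfrac12}

\title{Images of normalized intertwining operators and residues of Eisenstein series: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M{\oe}glin proved that an intertwining operator normalized by an Arthur parameter has zero or irreducible image, and she located this image in an Arthur packet. We give a shorter proof. Irreducibility follows from one computation on an open cell, valid for every irreducible representation of the classical group over a $p$-adic or real field. The same computation reduces the identification of the image to a single segment and controls the descent through dominating parameters. We also reprove the application to poles of Eisenstein series, without the multiplicity one hypothesis.
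\end{abstract}

\section{Introduction}

Let $G$ be $Sp(2n)$ or $SO(2n+1)$ over a field $F$, which is $p$-adic unless we say otherwise. Let $\psi$ be an Arthur parameter of $G$. To avoid the Ramanujan conjecture, we allow its summands to be twisted by $|\cdot|^x$ with $|x|<\h$. It defines a representation $\pi^{GL}(\psi)$ of a general linear group and a packet $\Pi(\psi)$. Take $\pi\in\Pi(\psi)$ and an irreducible unitary generic representation $\tau$ of $GL(d,F)$. Put
$$
r(s,\tau,\psi)=\frac{L(s,\tau\times\pi^{GL}(\psi))}{L(s+1,\tau\times\pi^{GL}(\psi))}\,
\frac{L(2s,\tau,r_G)}{L(2s+1,\tau,r_G)},
$$
where $r_G=\wedge^2$ for $Sp(2n)$ and $r_G=\mathrm{Sym}^2$ for $SO(2n+1)$. Dividing the standard operator $\tau|\cdot|^s\rtimes\pi\to\tau^\vee|\cdot|^{-s}\rtimes\pi$ by this function gives the operator $N_\psi(s,\tau,\pi)$. The main theorem of \cite{M} is the following.

\begin{thmA}
Let $s_0\ge\h$, or let $s_0>0$ if $\tau$ is tempered.

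(i) $N_\psi(s,\tau,\pi)$ is holomorphic at $s_0$, and its image there is zero or irreducible.

(ii) Suppose that $b_0=2s_0+1$ is an integer, that $\tau\otimes S_{b_0}$ is self-dual of the type of the dual group, and that $\psi$ contains $\tau\otimes S_{b_0-2}$. Replace this summand by $\tau\otimes S_{b_0}$ to get $\psi^+$. Then the image is the representation $\pi^+\in\Pi(\psi^+)\cup\{0\}$ defined by its parameters in \S\ref{plus}. In particular, the operator vanishes exactly when $\pi^+=0$.
\end{thmA}

Now let $G$ be defined over a totally real number field. Let $\pi$ be an irreducible square-integrable automorphic representation, cohomological at infinity. Its Arthur parameter $\psi$ is a set $\Jord(\psi)$ of pairs $(\rho,b)$. Let $\tau$ be a unitary cuspidal representation of $GL(d)$, and let $s_0>0$ be such that $\tau|\cdot|^{s_0}\rtimes\pi$ has regular integral infinitesimal character. At a real place, $\pi_v^+$ denotes the unique irreducible quotient of $\tau_v|\cdot|^{s_0}\rtimes\pi_v$.

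\begin{thmB}
The Eisenstein series induced from $\tau|\cdot|^s\otimes\pi$ have at most a simple pole at $s_0$. They have one if and only if the following three conditions hold.

(1) Either $s_0=\h$ and $L(s,\tau,r_G)$ has a pole at $1$, or $(\tau,2s_0-1)\in\Jord(\psi)$.

(2) $L(\h,\tau\times\rho)\neq0$ whenever $(\rho,2s_0)\in\Jord(\psi)$.

(3) $\pi_v^+\ne0$ at every finite place.

\noindent The residues then form an irreducible square-integrable representation, isomorphic to $\otimes_v\pi_v^+$.
\end{thmB}

In \cite{M}, irreducibility is obtained along with the identification, by descent through Arthur packets. The descent is then repeated for products of segments, and further arguments treat bad parity. We prove irreducibility first, without packets (Theorem \ref{lead}). The same argument shows that orders of poles are additive in $\tau$. Only one descent remains, for one segment, and it needs no distinction of signs. The appendix of \cite{M} is not needed. Globally, Theorem \ref{lead} replaces the multiplicity one hypothesis, and a truncated inner product replaces the induction on residual representations and the results of \cite{M08}.

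The idea of Theorem \ref{lead} is to add a second copy of the inducing representation. It comes from Kang, Kashiwara, Kim and Oh \cite{KKKO}, and Lapid and M\'inguez \cite{LM} brought it to $GL(n)$. For classical groups, the closest result we know is due to Atobe \cite[Proposition 3.4]{At}. Using highest derivatives, he shows that the socle is irreducible and of multiplicity one for one sufficiently twisted Speh representation over a $p$-adic field. This gives irreducibility of the image when $\tau$ is a self-dual discrete series; see \cite{BS} for related work with several factors.

For part (ii) we keep two ideas of \cite{M}: the rearrangement in Lemma \ref{slide} and the relation (\ref{square}). The embeddings of \S\ref{sub} are also related to Xu's reduction operations \cite{X21}. We quote no result of \cite{M}. Like that paper, we start from Arthur's classification, M{\oe}glin's construction of the packets, and her earlier holomorphy theorem \cite{M10}. The statements we use are listed in \S\ref{notation}.

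\section{Notation and the representations $\pi^+$}\label{notation}

\subsection{Intertwining operators}

Write $\alpha[z]=\alpha\otimes|\det|^z$, and let $e(\alpha)$ be the real exponent of $\alpha$. For a fixed unitary cuspidal $\rho$, let $\seg xy$ be the socle of $\rho[x]\times\dots\times\rho[y]$, where the exponents increase or decrease in steps of $1$. A \emph{unit} is a function holomorphic and nonzero at the point considered. Identities between operators are understood up to units.

The standard operators $R(\alpha,\beta):\alpha\times\beta\to\beta\times\alpha$ and $M(\alpha,\pi):\alpha\rtimes\pi\to\alpha^\vee\rtimes\pi$ are meromorphic in the twists and functorial in the inducing data. We use the same letters for the operators induced from them. Then
\begin{align}
M(\alpha,\beta\rtimes\pi)&=R(\beta,\alpha^\vee)\,M(\alpha,\pi)\,R(\alpha,\beta),\label{f1}\\
M(\alpha\times\beta,\pi)&=M(\alpha,\pi)\,R(\alpha,\beta^\vee)\,M(\beta,\pi).\label{f2}
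\end{align}
We use the following standard facts.

(I1) For essentially square-integrable $\alpha,\beta$ and tempered $\pi$, the operator $R(\alpha,\beta)$ is holomorphic if $e(\alpha)>e(\beta)$, and $M(\alpha,\pi)$ is holomorphic if $e(\alpha)>0$.

(I2) On functions supported in the open cell, a standard operator followed by evaluation at $1$ is a compactly supported integral. Hence it has no zero. Hence also, at a pole, the Frobenius adjoint of the leading coefficient kills the open cell. So over a $p$-adic field a pole forces the inducing datum of the target to occur in another cell of the geometric lemma (see \cite[IV.1]{W}).

(I3) Divided by Langlands' ratios of $L$-functions, the operators multiply with no condition on lengths. Moreover $N_\psi(-s,\tau^\vee,\pi)N_\psi(s,\tau,\pi)$ is a unit \cite[\S2.3]{A13}.

(I4) For unitary Speh representations $u,u'$, the normalized $R(u[x],u'[x'])$ is holomorphic if $x-x'>-1$. A product of such representations whose twists differ by less than $1$ is irreducible. For essentially square-integrable $\alpha,\beta$, the normalized $R(\alpha[z],\beta)$ is holomorphic wherever $L(1+z,\alpha\times\beta^\vee)$ is finite. See \cite[I.6--I.9]{MW89} and \cite{CS}.

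(I5) Let $\Delta$ be essentially square-integrable and $X$ a twisted Speh representation, over a $p$-adic field. Then $\Delta\times X$ is irreducible unless the segment of $\Delta$ precedes the lowest Langlands segment of $X$, or the highest one precedes that of $\Delta$ \cite{T14}. Here $[p,q]$ precedes $[p',q']$ if they lie on one cuspidal line, $p<p'\le q+1$ and $q<q'$.

\subsection{Arthur packets}

A summand, or \emph{block}, $\rho\otimes S_a\otimes S_b$ has \emph{good parity} if it is self-dual of the type of the dual group. We write it $(A,B,\zeta)$, where $A=(a+b)/2-1$, $B\geq0$ and $\zeta B=(a-b)/2$. A block with $A=B-1$ is empty. In the Grothendieck group, $\Jac_{x_1,\dots,x_k}\pi$ is the coefficient of $\rho[x_1]\otimes\dots\otimes\rho[x_k]$ in the Jacquet module of $\pi$. Neighbouring letters commute unless they differ by $1$.

Let $\psi$ have good parity. An order on its blocks is \emph{admissible} if $(A,B,\zeta)>(A',B',\zeta)$ whenever they have the same $\rho$, $A>A'$ and $B>B'$. Give each block a label $(t,\eta)$, with $0\le2t\le A-B+1$ and $\eta=\pm$; the sign is immaterial if $2t=A-B+1$. The labels are subject to one sign condition determined by $G$, which all the operations below preserve. These data define an element of $\Pi(\psi)\cup\{0\}$, and every member of the packet is obtained. We recall the construction from \cite[\S2]{M10}; see also \cite{M06} and \cite[\S\S6--8]{X17}.

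(P1) Suppose that for each $\rho$ the intervals $[B,A]$ are disjoint. Then the representation $\pi$ is nonzero, and its recursive definition gives these rules.
\begin{itemize}
\item[(a)] If a block has $t\ge1$, then $\pi$ is the socle of $\seg{\zeta B}{-\zeta A}\rtimes\pi'$. In $\pi'$ that block becomes $(A-1,B+1,\zeta)$, with label $(t-1,\eta)$.
\item[(b)] A block with $t=0$ may be replaced by the blocks $(C,C,\zeta)$, $B\le C\le A$, with signs $\eta(-1)^{C-B}$.
\item[(c)] If $(\h,\h,\zeta)$ has sign $+$, then $\pi\into\rho[\zeta/2]\rtimes\pi'$, where $\pi'$ lacks that block. If $(A,\h,\zeta)$ has label $(0,-)$, then $\pi$ does not depend on $\zeta$.
\end{itemize}
Rule (c) is part of the definition when all blocks have $A=B$. It persists under (a), since the segments of the other blocks commute with $\rho[\pm\h]$.

(P2) In general, raise each block to $(A+T,B+T,\zeta)$, with $T$ large and growing rapidly along the order. Then lower the blocks to their places, beginning with the smallest. One step, from $(A+1,B+1,\zeta)$ to $(A,B,\zeta)$, applies $\Jac_{\zeta(B+1),\dots,\zeta(A+1)}$. At each \emph{stage} we have zero or an irreducible member of the current packet, and the final result does not depend on the shifts. If lowering one block by $T$ steps takes $\pi_>$ to $\pi\ne0$, then $\pi_>\into X\rtimes\pi$, where $X$ is the twisted Speh representation
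$$
X=\mathrm{soc}\big(\seg{\zeta(B+T)}{\zeta(A+T)}\times\dots\times\seg{\zeta(B+1)}{\zeta(A+1)}\big).
$$

(P3) If $\pi\in\Pi(\psi)$, $0<x\le y$ and $\Jac_{\zeta x,\dots,\zeta y}\pi\ne0$, then $\psi$ has a block $(A,B,\zeta)$ with $x\le B\le y\le A$. (In the chain of \cite[2.7]{M10}, take the first block with $A\ge y$.) If the string has gaps, this applies to its last unbroken run, which commutes with the earlier letters.

(P4) For $\rho$ self-dual, $N_\psi(s,St(\rho,a),\pi)$ is holomorphic at every $s>0$ \cite{M10}.

Call $\rho[x]$ \emph{good} if $x\in\frac12\mathbb Z$ and $\rho\otimes S_{2|x|+1}$ has good parity, and \emph{bad} otherwise. The same words apply to segments. A general parameter is $\psi_1\oplus\psi_0\oplus\psi_1^\vee$, where $\psi_0$ collects the blocks of good parity. Its packet consists of the constituents of $\theta\rtimes\pi_0$, with $\theta=\pi^{GL}(\psi_1)$ and $\pi_0\in\Pi(\psi_0)$.

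(P5) The linear part of the cuspidal support of $\pi_0$ is good, and cuspidal reducibility points are half-integers. If $\psi_1$ is unitary, $\theta\rtimes\pi_0$ is irreducible \cite[\S2]{M10}, \cite[Proposition 8.11]{X17}.

\subsection{Poles of the normalizing factor}

Let $\psi$ and $J_0=\rho\otimes S_{a_0}\otimes S_{b_0}=(A_0,B_0,\zeta_0)$ have good parity, with $\zeta_0=+$ if $B_0=0$. Put $\sigma=St(\rho,a_0)[s_0]$, where $s_0=(b_0-1)/2>0$. Then
$$
\sigma^\vee=\seg{\zeta_0B_0}{-A_0},\qquad\text{with exponents in } I=[-A_0,\zeta_0B_0].
$$
By \cite[Theorem 8.2]{JPSS}, a block $\rho\otimes S_a\otimes S_b$ contributes a simple pole to $r(s,St(\rho,a_0),\psi)$ at $s_0$ exactly when $|a-a_0|\le b-b_0\le a+a_0-2$. Equivalently,
\begin{equation}\label{polar}
A\ge A_0\quad\text{and}\quad\zeta B\in I.
\end{equation}
We call such blocks \emph{polar}. All other factors of $r$ are units.

\subsection{The parameters of $\pi^+$}\label{plus}

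Keep this notation, and suppose that $\psi$ contains $J_0'=\rho\otimes S_{a_0}\otimes S_{b_0-2}$, with label $(t,\eta)$. If $J_0'$ is empty, then $t=0$. To define $\pi^+$, put $J_0$ in the place of $J_0'$, keep the other labels, and label $J_0$ as follows.
\begin{center}
\begin{tabular}{|l|l|l|}\hline
$J_0$&$J_0'$&label of $J_0$\\\hline
$\zeta_0=-$, $B_0\ge1$&$(A_0-1,B_0-1,-)$&$(t,\eta)$\\
$\zeta_0=+$&$(A_0-1,B_0+1,+)$&$(t+1,\eta)$\\
$\zeta_0=-$, $B_0=\h$&$(A_0-1,\h,+)$&$(t+1,-)$ if $\eta=+$; $(t,+)$ if $\eta=-$\\\hline
\end{tabular}
\end{center}
The last line is the \emph{exceptional case}. In it we take $\eta=-$ when $\eta$ is immaterial.

The order must be admissible for both $\psi$ and $\psi^+$. On the blocks with cuspidal $\rho$ we also require the following.
\begin{itemize}
\item[(O1)] Polar blocks lie above $J_0$, and every block above a polar block has $A\ge A_0$.
\item[(O2)] If $\zeta_0=+$, the blocks below $J_0$ have $A<A_0$, and the blocks $(A,B,+)$ above $J_0$ with $A<A_0$ have $B>B_0$.
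\item[(O3)] In the exceptional case $J_0$ is the lowest block.
\end{itemize}
All of these are assumed in \cite[2.5.1 and 3.2.1]{M}. For example, order by increasing $A$ and put $J_0$ just above the blocks with $A<A_0$, or at the bottom in the exceptional case. Jacquet operators for distinct cuspidals commute, so we may place the blocks with other cuspidals just above $J_0$.

Now take $\tau$ and $\psi$ as in Theorem A(ii). Write $\tau=\tau_0\times\tau_1\times\tau_1^\vee$, where $\tau_0[s_0]$ collects the good segments of $\tau[s_0]$. Choose $\psi_1$ containing $\tau_1\otimes S_{b_0-2}$. Replacing this summand by $\tau_1\otimes S_{b_0}$ changes $\theta$ into a representation $\theta^+$. Applying the rule above successively for the segments of $\tau_0$ changes $\pi_0$ into $\pi_0^+$. For $\pi=\theta\rtimes\pi_0$, set $\pi^+=\theta^+\rtimes\pi_0^+$. We check in \S\ref{general} that these induced representations are irreducible when nonzero.

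\section{The leading term of the standard operator}

In this section $F$ is $p$-adic or real, and $\pi$ is any irreducible representation of $G$. Over $\mathbb R$ we use smooth Fr\'echet representations of moderate growth, closed subrepresentations and completed tensor products; ``onto'' then means ``with dense image''.

\subsection{The open cell}

\begin{lem}\label{cell}
Let $\alpha,\beta$ be irreducible, with $R(\alpha[z],\beta)$ holomorphic at $0$. Let $X\subset\beta\rtimes\pi$ be a nonzero subrepresentation. Then $R(\alpha,\beta)$ followed by evaluation at $1$ maps $\alpha\rtimes X$ onto $\beta\otimes(\alpha\rtimes\pi)$. In particular, if $R(\alpha,\beta)(\alpha\rtimes X)\subset\beta\rtimes Y$ for a subrepresentation $Y$ of $\alpha\rtimes\pi$, then $Y=\alpha\rtimes\pi$.
\end{lem}

\begin{proof}
Let $V_\alpha,V_\beta$ be the isotropic spaces on which the two linear groups act. Let $P$ be the stabilizer of $V_\alpha$, and $\bar N$ the opposite unipotent radical. Let $G'$ be the classical subgroup that carries $\alpha\rtimes\pi$; it fixes $V_\beta$ pointwise. Put $P'=P\cap G'$, $\bar N'=\bar N\cap G'$ and $U=\mathrm{Hom}(V_\alpha,V_\beta)\subset\bar N$.

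Evaluation at $1$ gives a map $\epsilon:X\to\beta\otimes\pi$. It is nonzero, hence onto. Call $h$ the map of the lemma. If $f\in\alpha\rtimes X$ is supported in $P\bar N$, then
$$
h(f)(g')=\int_U(1\otimes\epsilon)f(ug')\,du,\qquad g'\in G'.
$$
An element $g$ lies in $P\bar N$ exactly when $g^{-1}V_\alpha$ projects isomorphically to $V_\alpha$. For $g=ug'$, the factor $u$ changes only the $V_\beta$-components of these vectors. Thus $ug'\in P\bar N$ exactly when $g'\in P'\bar N'$.

The restriction of $f$ to $\bar N$ is an arbitrary element of $C_c^\infty(\bar N,\alpha\otimes X)$, and $U\times\bar N'\to\bar N$ is a closed embedding. So the functions $h(f)$ span $C_c^\infty(\bar N')\otimes\alpha\otimes\epsilon(X)$, extended by zero off the open cell of $G'$. By a partition of unity, their $G'$-translates generate $\beta\otimes(\alpha\rtimes\pi)$.
\end{proof}

\subsection{Irreducibility and orders of poles}

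Let $m(\sigma,\pi)\ge0$ be the order of the pole of $M(\sigma[z],\pi)$ at $z=0$, and let $K\ne0$ be its leading coefficient.

\begin{thm}\label{lead}
Suppose that $\sigma\times\sigma$ is irreducible and that $R(\sigma[z],\sigma^\vee)$ is holomorphic at $0$. Then $\im K$ is irreducible. It is the unique irreducible subrepresentation of $\sigma^\vee\rtimes\pi$ and the unique irreducible quotient of $\sigma\rtimes\pi$.
\end{thm}

\begin{proof}
Let $X\subset\sigma^\vee\rtimes\pi$ be a nonzero subrepresentation. Apply (\ref{f1}) with $\alpha=\sigma[z]$ and $\beta=\sigma^\vee$. The leading coefficient of $R(\sigma^\vee,\sigma[z]^\vee)$ is a nonzero scalar, because $\sigma^\vee\times\sigma^\vee$ is irreducible. By functoriality, $K\circ R(\sigma,\sigma^\vee)$ therefore maps $\sigma\rtimes X$ into $\sigma^\vee\rtimes X$. In other words,
$$
R(\sigma,\sigma^\vee)(\sigma\rtimes X)\subset\sigma^\vee\rtimes K^{-1}(X).
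$$
Lemma \ref{cell} gives $K^{-1}(X)=\sigma\rtimes\pi$. So $\im K$ lies in every nonzero subrepresentation, which proves the first two claims. For the last, apply this to $\pi^\vee$ and dualize.
\end{proof}

Write $\sigma\star\pi=\im K$. Call $\sigma$ \emph{positive} if it is a product of essentially square-integrable representations whose exponents are positive and differ by less than $1$. By (I1) and (I4), the theorem applies to positive $\sigma$. In Theorem A, $\tau[s_0]$ is positive. So the image there is zero or irreducible as soon as the operator is holomorphic.

\begin{cor}\label{add}
Let $\sigma\times\sigma'$ be positive, and let $c$ be the order of the pole of $R(\sigma'^\vee,\sigma[z]^\vee)$ at $0$. Then $(\sigma\times\sigma')\star\pi=\sigma\star(\sigma'\star\pi)$, and
$$
m(\sigma\times\sigma',\pi)=m(\sigma,\pi)+m(\sigma',\pi),\qquad m(\sigma,\sigma'\star\pi)=m(\sigma,\pi)+c.
$$
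\end{cor}

\begin{proof}
The first claim follows from uniqueness of the irreducible quotient. By Lemma \ref{cell} with $Y=\ker K$, the map $K\circ R(\sigma,\sigma'^\vee)$ is nonzero on $\sigma\rtimes(\sigma'\star\pi)$. Now take leading coefficients in (\ref{f2}) and in (\ref{f1}). In (\ref{f1}) the remaining factor has an invertible leading coefficient, since $\sigma\times\sigma'$ is irreducible.
\end{proof}

\section{$\pi^+$ as a submodule before the polar blocks are lowered}\label{sub}

In this section and the next, $F$ is $p$-adic, $\psi$ has good parity, and $\sigma$, $J_0$, $J_0'$ and the order are as at the start of \S\ref{plus}. We construct $\pi$ and $\pi^+$ in parallel by (P2), and use the same letters at intermediate stages. All stages of $\pi$ are nonzero. Frobenius reciprocity gives the following rule.

(F) If $\Pi\into\rho[x_1]\times\dots\times\rho[x_k]\rtimes Y$, with $\Pi\ne0$, and $\Jac_{x_1,\dots,x_k}\Pi$ is zero or irreducible, then it is irreducible and embeds in $Y$.

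\subsection{Two ways of lowering an embedding}

\begin{lem}\label{transport}
Lower a block common to both parameters, from $(\pi_>,\pi_>^+)$ to $(\pi,\pi^+)$, and let $X$ be as in (P2). If $0\ne\pi^+_>\into\Delta\rtimes\pi_>$ and $\Delta\times X$ is irreducible, then $0\ne\pi^+\into\Delta\rtimes\pi$.
\end{lem}

\begin{proof}
We have $\pi_>^+\into\Delta\times X\rtimes\pi\simeq X\times\Delta\rtimes\pi$. Apply (F).
\end{proof}

\begin{lem}\label{slide}
Let $B\ge\h$ be a half-integer and $A-B$ a positive integer. Let $\pi'$ lie in a packet of good parity whose blocks $(A',B',\zeta')$ with cuspidal $\rho$ all satisfy $A'\le A-2$ or $B'>A$. Then
\begin{multline*}
\seg{\zeta B}{-\zeta A}\times\seg{\zeta(B+1)}{\zeta(A-1)}\rtimes\pi'\\
\into\rho[\zeta B]\times\dots\times\rho[\zeta A]\times\seg{\zeta(B-1)}{-\zeta(A-1)}\rtimes\pi'.
\end{multline*}
The second factor on the left is omitted if $A=B+1$.
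\end{lem}

\begin{proof}
By (P3), $\Jac_{\pm A}\pi'=0$. So $M(\rho[s],\pi')$ is holomorphic at $s=\pm A$, by (I2). A block contributes $L(s+\zeta'B',\rho\times\rho)/L(s+A'+1,\rho\times\rho)$ to the normalizing factor. This ratio is a unit at $\pm A$, as is the ratio involving $r_G$. Hence (I3) gives $\rho[A]\rtimes\pi'\simeq\rho[-A]\rtimes\pi'$.

Embed the first factor in $\rho[\zeta B]\times D\times\rho[-\zeta A]$, where $D=\seg{\zeta(B-1)}{-\zeta(A-1)}$. Move $\rho[-\zeta A]$ to the right and change it to $\rho[\zeta A]$. Then move $D$ to the right. In each move the exponents that cross differ by at least $2$.
\end{proof}

\subsection{The embedding}

\begin{prop}\label{embed}
Lower all the blocks below the lowest polar block, or all blocks if none is polar. At this stage $0\ne\pi^+\into\sigma^\vee\rtimes\pi$.
\end{prop}

\begin{proof}
We first prove this just after $J_0$ and $J_0'$ have been lowered.

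\emph{Case $\zeta_0=-$, $B_0\ge1$.} The block $J_0'$ is $J_0$ lowered by one step, with the same label. The claim is (P2).

\emph{Case $\zeta_0=+$.} Let $\pi_T$ and $\pi_T^+$ be the stages at which $J_0'$ and $J_0$ are still raised by $T$. We claim that
$$
0\ne\pi_T^+\into\seg{B_0+T}{-A_0-T}\rtimes\pi_T.
$$
Before any lowering this is (P1a). It survives the lowering of the smaller blocks, by Lemma \ref{transport} and (I5), since their $X$ are supported inside the segment. It passes from $T$ to $T-1$ by (P2), Lemma \ref{slide} and (F), with $(A,B)=(A_0+T,B_0+T)$ and $\pi'=\pi_{T-1}$. The hypothesis of Lemma \ref{slide} holds by (O2).

\emph{Exceptional case.} By (O3), (P1) applies. Fix the other blocks and an integer $k\geq0$. For $n\ge k$, let $\Pi(n,\zeta)$ be the representation whose lowest block is $(n-\h,\h,\zeta)$, labelled $(t,-)$ if $n-k=2t$ and $(t,+)$ if $n-k=2t+1$. The table says that $\pi=\Pi(a_0-1,+)$ and $\pi^+=\Pi(a_0,-)$ for a suitable $k$. Put $Z(n,\zeta)=\seg{\zeta/2}{\zeta(n-\h)}$. We show by induction on $n>k$, for both signs, that
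\begin{equation}\label{exc}
\Pi(n,\zeta)\into Z(n,\zeta)\rtimes\Pi(n-1,-\zeta).
\end{equation}

Write $A=n-\h$. There is an embedding $\Pi(n,\zeta)\into\rho[\zeta/2]\times\dots\times\rho[\zeta A]\rtimes Y$, as follows. If $n=k+1$, then (P1b), (P1c) and (P2) give it with $Y=\Pi(k,\zeta)=\Pi(k,-\zeta)$. If $n\ge k+2$, then (P1a), (P2) and Lemma \ref{slide} give it with
$$
Y=Z(n-1,-\zeta)\rtimes\Pi(n-2,\zeta).
$$
Every constituent of $\rho[\zeta/2]\times\dots\times\rho[\zeta A]$ other than $Z(n,\zeta)$ embeds in a product beginning with some $\rho[\zeta y]$, $\h<y\le A$. By (P3), $\Jac_{\zeta y}\Pi(n,\zeta)=0$ for these $y$. Hence $\Pi(n,\zeta)\into Z(n,\zeta)\rtimes Y$. This settles $n=k+1$.

For $n\ge k+2$, apply to $Z(n,\zeta)\rtimes Y$ the Jacquet operator along the string of $Z(n,\zeta)$, and then along that of $Z(n-1,-\zeta)$. By (P3), the last letter of neither string can come from $\Pi(n-2,\zeta)$. So each string comes entirely from its own $Z$, and the result is the irreducible $\Pi(n-2,\zeta)$. By Frobenius reciprocity, $Z(n,\zeta)\rtimes Y$ has a unique irreducible subrepresentation. By induction it contains the right side of (\ref{exc}), and (\ref{exc}) follows.

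\emph{The remaining blocks.} Lower each remaining block $(A,B,\zeta)$ in one move, by Lemma \ref{transport}. We check that $\sigma^\vee\times X$ is irreducible using (I5); only blocks with cuspidal $\rho$ matter. If $\zeta=-$, the segments of $X$ run from $[-A-T,-B-T]$ to $[-A-1,-B-1]$. As $T$ is large, reducibility would mean that the last one precedes $I$, which is (\ref{polar}). If $\zeta=+$, they run from $[B+1,B+T]$ to $[A+1,A+T]$, and reducibility would force $B\le\zeta_0B_0$. Then the block is polar or violates (O2). None of these blocks is polar, so the proof is complete.
\end{proof}

\section{The image in the case of good parity}

Let $n(\sigma,\psi)$ be the order of the pole of $r(z,\sigma,\psi)$ at $z=0$. When the normalized operator is holomorphic, it is nonzero exactly if $m(\sigma,\pi)=n(\sigma,\psi)$, and its image is then $\sigma\star\pi$.

\begin{prop}\label{good}
Theorem A(ii) holds when $\psi$ has good parity and $\tau=St(\rho,a_0)$.
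\end{prop}

\begin{proof}
The normalized operator $N$ is holomorphic at every stage, by (P4). At the stage of Proposition \ref{embed} we have $n(\sigma,\psi)=0$. So $N\neq0$, and its image is the socle of $\sigma^\vee\rtimes\pi$, which is $\pi^+$.

By (O1), each later step lowers a block from $(A+1,B+1,\zeta)$ to $(A,B,\zeta)$ with $A\ge A_0$. Mark the objects before the step by the index $>$. Put $\delta=\seg{\zeta(B+1)}{\zeta(A+1)}$, so that $\pi_>\into\delta\rtimes\pi$. Let $\Jac_\delta$ be the Jacquet operator along this string. It extracts the constituents $\delta\otimes\cdot$ of the Jacquet module. By definition $\pi^+=\Jac_\delta\pi_>^+$, so it suffices to prove
\begin{equation}\label{desc}
\im N=\Jac_\delta(\im N_>).
\end{equation}

The last letter $\zeta(A+1)$ of $\delta$ occurs in neither $\sigma$ nor $\sigma^\vee$. Every non-open cell of $\sigma\times\delta$ or $\sigma^\vee\times\delta$ puts this letter in the second factor. By (I2), $R(\sigma[z],\delta)$ and $R(\sigma[z]^\vee,\delta)$ are holomorphic at $0$. From (\ref{f1}) we get, on $\sigma[z]\rtimes\pi_>$,
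\begin{equation}\label{square}
R(\sigma[z]^\vee,\delta)\,M(\sigma[z],\pi_>)=j(z)\,M(\sigma[z],\pi)\,R(\sigma[z],\delta),
\end{equation}
where $j(z)$ is the scalar $R(\sigma[z]^\vee,\delta)R(\delta,\sigma[z]^\vee)$.

This scalar is multiplicative over cuspidal supports. A pair $\rho[x],\rho[y]$ gives a simple zero if $|x-y|=1$, a double pole if $x=y$, and a unit otherwise. Summing over the letters $y$ of $\delta$ and using (\ref{polar}), we find
\begin{align*}
\mathrm{ord}_0\,j&=\sum_y\big(\mathbf 1_I(y-1)-2\cdot\mathbf 1_I(y)+\mathbf 1_I(y+1)\big)\\
&=\mathbf 1_I(\zeta B)-\mathbf 1_I(\zeta(B+1))=n(\sigma,\psi)-n(\sigma,\psi_>).
\end{align*}
So after normalization and evaluation at $1$, (\ref{square}) becomes $h'\circ N_>=(1\otimes N)\circ h$. Here
$$
h:\sigma\rtimes\pi_>\to\delta\otimes(\sigma\rtimes\pi),\qquad
h':\sigma^\vee\rtimes\pi_>\to\delta\otimes(\sigma^\vee\rtimes\pi)
$$
are the surjections of Lemma \ref{cell}. Therefore $h'(\im N_>)=\delta\otimes\im N$.

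It remains to see that the kernel of $h'$ on the Jacquet module has no constituent $\delta\otimes\cdot$. This amounts to $\Jac_\delta(\sigma^\vee\rtimes\pi_>)=\sigma^\vee\rtimes\pi$. In the geometric lemma the last letter of $\delta$ must come from $\pi_>$. If some letter came from $\sigma^\vee$, then (P3) would give a block $(A',B',\zeta)$ of $\psi_>$ with
$$
B+2\le B'\le A+1\le A'.
$$
This is not the moving block. It is not a higher block, since those still have $B'>A+1$. It is not a lower block, by admissibility. So all the letters come from $\pi_>$, and (\ref{desc}) follows.
\end{proof}

\section{General parameters and general $\tau$}\label{general}

\subsection{The packets}

\begin{lem}
The representations $\theta\rtimes\pi_0$ defining $\Pi(\psi)$ are irreducible.
\end{lem}

\begin{proof}
By (P5), $\theta\rtimes\pi_0=\theta'\rtimes\pi'$, where $\theta'$ collects the non-unitary factors and $\pi'$ is irreducible with half-integral cuspidal exponents. Replacing factors of $\theta'$ by their duals does not change the composition factors. So we may assume that its cuspidal exponents lie in $(0,\h)+\mathbb Z$. Embed $\theta'$ and $\pi'$ in representations induced from cuspidals. Then $R(\theta',\theta'^\vee)$ and $M(\theta',\pi')$ are restrictions of products of rank one isomorphisms. Thus Theorem \ref{lead} applies, and $K$ is injective.
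\end{proof}

Consequently the Langlands data of $\theta\rtimes\pi_0$ are obtained by joining those of $\theta$ and $\pi_0$ \cite[Proposition 1.3]{T09}. Segments of negative exponent are dualized, and unitary segments are induced into the tempered part. In particular, the Langlands parameter of $\pi$ has the same bad segments as $\pi^{GL}(\psi)$.

\subsection{Bad segments}

The next proof deduces nonvanishing from holomorphy in the manner of \cite{Z}.

\begin{lem}\label{bad}
Let $\pi\in\Pi(\psi)$, and let $\sigma$ be positive with only bad segments. Then $m(\sigma,\pi)=n(\sigma,\psi)$. The Langlands data of $\sigma\star\pi$ are those of $\pi$ together with the segments of $\sigma$.
\end{lem}

\begin{proof}
The cuspidal support of $\pi_0$ is good, so $M(\sigma[z],\pi_0)$ is holomorphic at $0$ by (\ref{f1}) and (I1). Apply (\ref{f1}) with $\beta=\theta$. Up to a unit, $r(z,\sigma,\psi)$ is the product of the normalizing factors of the two operators $R$. By (I4), the normalized operator $N$ is holomorphic at $0$. By the remark above, it agrees up to a unit with the operator normalized by the Langlands parameter of $\pi$.

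Let $\delta_1\times\dots\times\delta_k\rtimes\pi_t$ be the standard module of $\pi$. Let $S$ be the standard module obtained by inserting the segments of $\sigma$, and $S'$ the same product with every segment dualized. By (I3), the long normalized operator factors as
$$
S\to\sigma\times\delta_1\times\dots\times\delta_k\rtimes\pi_t\twoheadrightarrow\sigma\rtimes\pi
\xrightarrow{N}\sigma^\vee\rtimes\pi\into\sigma^\vee\times\delta_1^\vee\times\dots\times\delta_k^\vee\rtimes\pi_t\to S'.
$$
The outer arrows only move a larger exponent to the right of a smaller one, so they are holomorphic. The image of the composite is the Langlands quotient of $S$. Hence $N\ne0$, and its irreducible image is that quotient.
\end{proof}

\subsection{Proof of Theorem A}

Let $\sigma_1,\dots,\sigma_l$ be the good segments of $\sigma=\tau[s_0]$. The operators exchanging $\theta$ with $\sigma_i$ or $\sigma_i^\vee$ are isomorphisms, and their normalizing factors are units. By Corollary \ref{add} and Lemma \ref{bad}, the order of vanishing of $N_\psi(s,\tau,\pi)$ at $s_0$ is
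$$
\sum_{i=1}^l d_i,\qquad d_i=n(\sigma_i,\psi_0)-m(\sigma_i,\pi_0).
$$
Each $d_i\ge0$ by (P4). With Theorem \ref{lead}, this proves (i).

For (ii), Proposition \ref{good} says that the first step from $\pi_0$ to $\pi_0^+$ gives $0$ if $d_1>0$, and $\sigma_1\star\pi_0$ if $d_1=0$. In the second case the step leaves the other $d_i$ unchanged. Indeed, it adds $\sigma_1$ and $\sigma_1^\vee$ to the segments of $\pi^{GL}(\psi_0)$. So $n(\sigma_i,\cdot)$ grows by the order of the pole of $L(z,\sigma_i\times\sigma_1^\vee)$ at $0$. Since $e(\sigma_i)=e(\sigma_1)$, this is the number $c$ by which $m(\sigma_i,\cdot)$ grows in Corollary \ref{add}.

By induction, $\pi_0^+\ne0$ exactly when all $d_i=0$, that is, when the operator is nonzero. In that case $\pi_0^+=\tau_0[s_0]\star\pi_0$. As $\tau_0[s_0]$ commutes with $\theta$, we get $\tau_0[s_0]\star\pi=\theta\rtimes\pi_0^+$. By Corollary \ref{add} and Lemma \ref{bad}, the Langlands data of $\sigma\star\pi$ are those of $\theta\rtimes\pi_0^+$ together with the segments of $\tau_1[s_0]\times\tau_1^\vee[s_0]$. These are the data of $\theta^+\rtimes\pi_0^+=\pi^+$. \qed

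\section{Real places}

Here $F=\mathbb R$, and $\tau,\pi,\psi$ are local components of the data of Theorem B. We view the infinitesimal character of $\pi$ as a symmetric set $\Lambda$ of real numbers. It is also that of $\pi^{GL}(\psi)$. By integrality, sums and differences of coordinates of the infinitesimal character of $\tau[s_0]\rtimes\pi$ are integers. A real infinitesimal character of a unitary representation of $GL(d,\mathbb R)$ is symmetric about $0$. Hence $2s_0\in\mathbb Z$, and $\sigma=\tau[s_0]$ is positive.

\begin{prop}\label{real}
$N_\psi(s,\tau,\pi)$ is holomorphic and nonzero at $s_0$, with image $\sigma\star\pi$.
\end{prop}

\begin{proof}
Let $\phi$ be the Langlands parameter of $\pi$ or of $\pi^{GL}(\psi)$, and let $w^{p'}\bar w^{q'}$ be a character of $\mathbb C^\times$ occurring in it. Then the whole progression of step $1$ between $-q'$ and $p'$ lies in $\Lambda$. For $\pi^{GL}(\psi)$ this is clear, since integrality forces its Speh factors to be unitary. For $\pi$ it is read from \cite[Theorems 5.6 and 6.16]{VZ}. On the identity component $\pi$ is a sum of modules $A_{\mathfrak q}(\lambda)$; each factor of the Levi subgroup of $\mathfrak q$ contributes unbroken progressions to $\Lambda$, and $p'$ and $-q'$ lie in the same one.

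A pole of $L(z,\sigma\times\phi)$ at some $z\ge0$ requires characters $w^p\bar w^q$ of $\sigma$ and $w^{p'}\bar w^{q'}$ of $\phi^\vee=\phi$ with $p\le p'$ and $q\le q'$. Since $p+q>0$, this gives $-q'\le-q<p\le p'$. Then $p\in\Lambda$, contrary to regularity.

So $r$ is a unit at $s_0$. Also, by (I4), $R(\sigma[z],\delta)$ is holomorphic at $0$ for each linear factor $\delta$ of the standard module of $\pi$. When we expand $M(\sigma[z],\cdot)$ on that module by (\ref{f1}), the other operators are holomorphic by (I1). We conclude by (I2) and Theorem \ref{lead}.
\end{proof}

\section{Application to Eisenstein series}

We keep the hypotheses of Theorem B. Write $E(f,s)$ for the Eisenstein series and $M(s)$ for the global standard operator. A \emph{cuspidal exponent} of an automorphic form is a cuspidal representation $\delta_1\otimes\dots\otimes\delta_k\otimes\pi_c$ of a standard Levi subgroup that occurs in its normalized constant term.

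Let $\rho[y]$, with $\rho$ unitary, be one of $\tau[s_0],\delta_1,\dots,\delta_k$, for a cuspidal exponent of $\pi$. The symmetry used in the last section gives $2y\in\mathbb Z$. Regularity then gives:

(R) $y\ne0$, and neither $\rho[-y]$ nor $\rho^\vee[-y]$ occurs in that list.

\noindent Regularity also excludes polynomial factors from the constant terms of $\pi$.

\subsection{Square integrability}

\begin{lem}\label{neg}
In each cuspidal exponent of $\pi$, all $e(\delta_i)$ are negative. If $E(f,s)$ has a pole at $s_0$, the same holds for its leading coefficient, which is therefore square-integrable.
\end{lem}

\begin{proof}
Suppose $e(\delta_j)>0$, with $j$ minimal over all cuspidal exponents of $\pi$. Langlands' criterion \cite[I.4.11]{MW95} gives $j>1$. By minimality $e(\delta_{j-1})<0$, and the exponent with $\delta_{j-1}$ and $\delta_j$ exchanged does not occur. Take the constant term along the parabolic that merges these two blocks, and project to the given cuspidal support on each factor. We get a nonzero form on a linear group whose only cuspidal exponent is $\delta_{j-1}\otimes\delta_j$. It is square-integrable modulo the centre, up to a twist, so $\delta_j=\delta_{j-1}[1]$ by \cite{MW89}. The two exponents are then $\mp\h$, contrary to (R).

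The cuspidal exponents of $E(f,s)$ arise from those of $\pi$ by inserting $\tau[s]$ or $\tau^\vee[-s]$ in some position \cite[II.1.7]{MW95}. A term containing $\tau[s]$ is given by a product of global operators $R(\tau[s],\delta_i)$, and $s_0-e(\delta_i)\ge1$. Such an operator has a pole at $s_0$ only if $\tau[s_0]=\delta_i[1]$ \cite{MW89}. This would force $s_0=\h$ and $\delta_i=\tau[-\h]$, contrary to (R). So only terms containing $\tau^\vee[-s]$ survive in the leading coefficient.
\end{proof}

\subsection{The pole is seen by the intertwining operator}

\begin{prop}\label{same}
If the Eisenstein series have a pole of order $\ell\ge1$ at $s_0$, then so does $M(s)$. If they are holomorphic at $s_0$, then so is $M(s)$.
\end{prop}

\begin{proof}
The cuspidal components of $M(s)f$ are those of $E(f,s)$ that begin with $\tau^\vee[-s]$. By (R), no other component begins with $\tau^\vee[-s_0]$ or $\tau[-s_0]$ at $s=s_0$. Hence the pole of $M$ has order at most that of $E$. Put $E^*(s)=(s-s_0)^\ell E(f,s)$, with $f$ chosen so that $\varphi=E^*(s_0)\ne0$. It suffices to show that some cuspidal exponent of $\varphi$ begins with $\tau[-s_0]$.

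Let $\wedge^T$ be Arthur's truncation operator, and put $F_s(T)=\langle E^*(s),\wedge^T\varphi\rangle$. This is a sum of polynomials times exponentials in $T$, with degrees bounded independently of $s$. In the spirit of \cite{A82}, we list its possible exponents $\lambda(s)$ in two ways.

\emph{First list.} For any two automorphic forms, the exponents of the truncated inner product are of the form $\mu'+\bar\mu$. Here $\mu'$ and $\mu$ are central exponents of their constant terms along one standard parabolic. This follows from the formula expressing $\wedge^{T+T'}$ through truncated constant terms; see \cite{JLR}. The whole group gives $\lambda=0$. For a proper parabolic, Lemma \ref{neg} shows that the first coordinate of $\lambda(s)$ either depends on $s$ or has negative real part.

\emph{Second list.} Let $E(\phi,\nu)$ be an Eisenstein series induced from a unitary cuspidal $\xi$. Unfold the formula for $\wedge^TE(\phi,\nu)$ in \cite[Lemma 4.1]{A80} against $\varphi$. The exponents obtained are $w\nu+\bar\mu$, where $w$ is a Weyl element and the twist of $w\xi$ by $\mu$ is a cuspidal exponent of $\varphi$.

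By Langlands' theory, every form in $\pi$ is a finite sum of Laurent coefficients of cuspidal Eisenstein series, at points $\nu_i$ \cite[Appendix II]{MW95}. For $\mathrm{Re}\,s$ large, induction in stages expresses $E(f,s)$ in the same way at the points $(s,\nu_i)$. Taking Laurent coefficients changes only the polynomial factors. So $\lambda(s)=w(s,\nu_i)+\bar\mu$.

Both lists are finite sets of affine functions of $s$. For generic $s$ with large real part, only their common members occur. On a ray in a generic direction, $F_s$ is therefore killed by a fixed power of $\prod_\lambda(\partial-\lambda(s))$, the product being over the common members. This identity continues analytically to $s_0$. Since $F_{s_0}(T)\to\|\varphi\|^2\ne0$, some common member has $\lambda(s_0)=0$.

By the second list, this $\lambda(s)$ equals $\pm(s-s_0)$ on one block $GL(d)$ and $0$ elsewhere. Moreover, $\varphi$ has a cuspidal exponent whose entry in that block is $\tau[-s_0]$ or $\tau^\vee[s_0]$. Lemma \ref{neg} excludes the latter. By the first list, the first coordinate of $\lambda(s)$ is not identically zero. So that block comes first.
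\end{proof}

\subsection{Proof of Theorem B}

We have $M(s)=r(s,\tau,\psi)\bigotimes_vN_{\psi_v}(s,\tau_v,\pi_v)$, where
$$
r(s,\tau,\psi)=\frac{L(2s,\tau,r_G)}{L(2s+1,\tau,r_G)}\prod_{(\rho,b)\in\Jord(\psi)}\frac{L(s-\frac{b-1}2,\tau\times\rho)}{L(s+\frac{b+1}2,\tau\times\rho)}.
$$
The local operators are holomorphic at $s_0$, by Theorem A(i) and Proposition \ref{real}. The denominators are units. At half-integers, a completed Rankin--Selberg function can vanish only at $\h$. Its only possible poles are simple ones at $0$ and $1$, and they occur exactly when $\tau=\rho$. Regularity excludes $(\tau,2s_0+1)\in\Jord(\psi)$. Finally, $L(2s,\tau,r_G)$ is a unit at $s_0$, except for a possible simple pole when $s_0=\h$.

So $r$ has at most a simple pole at $s_0$, and it has one exactly when (1) and (2) hold. Under (1), Theorem A(ii) applies at every finite place. With Proposition \ref{real}, it shows that $\bigotimes_vN_{\psi_v}$ is nonzero at $s_0$ exactly when (3) holds. Proposition \ref{same} now gives the criterion and the bound on the order.

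The space of residues is a quotient of $\bigotimes_v\tau_v[s_0]\rtimes\pi_v$. It is semisimple by Lemma \ref{neg}. By Theorem \ref{lead}, each local factor has the unique irreducible quotient $\pi_v^+$. Hence the residue map factors through the irreducible representation $\bigotimes_v\pi_v^+$. \qed

\end{document}
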